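# The schedule is its own clock: short proofs for block-parallel automata networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot, Sené and Tapin proved that computing one step of a Boolean automata network under a block-parallel schedule is PSPACE-complete. We prove this with a network given by a single formula, using no primes and no arithmetic circuitry. The idea is that automata which merely negate themselves already count the substeps. The same idea replaces the case analysis in their classification of schedules by one argument, and shows that the classification holds for Boolean networks alone.

## 1. Introduction

### Definitions

Let $\mathbb B=\{0,1\}$. A *network* on $N$ automata is a map $f:X\to X$, where $X=X_1\times\dots\times X_N$ is a product of finite alphabets. It is *Boolean* if $X=\mathbb B^N$. To *update* a set $U$ of automata in a configuration $x$ is to replace $x_i$ by $f_i(x)$, simultaneously for all $i\in U$.

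A *block-parallel schedule* $\mu$, introduced by Demongeot and Sené [1], is a partition of the automata into nonempty ordered lists, called o-blocks in [4]. *Substep* $t=0,1,2,\dots$ updates the set $W_t$ that contains, from each list of length $j$, the entry in position $t\bmod j$. Let $\ell$ be the least common multiple of the list lengths. Then

$$|W_t|\text{ is the number of lists},\qquad W_t=W_{t'}\iff t\equiv t'\pmod\ell. \tag{1}$$

One *step* $f_\mu$ consists of substeps $0,\dots,\ell-1$. The *limit dynamics* is the restriction of $f_\mu$ to its periodic points.

### Known results

The main theorem is the following result of Perrot, Sené and Tapin ([3]; [4, Theorem 4]).

**Theorem 1.** *Given a Boolean network $f$ as circuits, a block-parallel schedule $\mu$ and a configuration $x$, each of the following is PSPACE-complete under polynomial-time many-one reductions:*

- *BP-Step-Bit: given $i$, is $f_\mu(x)_i=1$?*
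- *BP-Step: given $x'$, is $f_\mu(x)=x'$?*
- *BP-Fixed-Point-Verif: is $f_\mu(x)=x$?*

The combinatorial half of [4] has its own central result ([2]; [4, Lemmas 2 and 4, Theorems 1 and 2]), which we also reprove.

**Theorem 2.** *Let $\mu,\mu'$ be schedules on the same $N$ automata, with sequences $(W_t)$ and $(W'_t)$.*

*(a) $f_\mu=f_{\mu'}$ for every network $f$ if and only if $W'_t=W_t$ for all $t$.*

*(b) $f_\mu$ and $f_{\mu'}$ have isomorphic limit dynamics for every network $f$ if and only if there is an $r\ge0$ with $W'_t=W_{r+t}$ for all $t$.*

*(c) The numbers of equivalence classes in (a) and (b) are respectively*

$$\sum_m\frac{N!}{\prod_j (m_j!)^j}\qquad\text{and}\qquad\sum_m\frac{N!}{\operatorname{lcm}\{j:m_j>0\}\,\prod_j (m_j!)^j},$$

*where $m=(m_1,\dots,m_N)$ ranges over the nonnegative integer solutions of $\sum_j jm_j=N$.*

The proofs in [2–4] are the only ones I know of.

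### What is new

The known proof of Theorem 1 uses the prime number theorem and a sieve to produce padding lists of prime lengths. These lists make a step exponentially long but are otherwise idle. The proof then adds a binary counter modulo the product of the primes, a register that iterates a circuit and is reset by the counter, and a flag that records the answer.

We keep the idea of iterating a circuit during one long step, but **the padding itself does the counting**. Only the padding and the circuit register remain. The reduction never computes the number of substeps, and the list lengths need not be coprime, so a short integral replaces the number theory. An $n$-bit circuit needs $O(n^2)$ automata, against the bound $O(n^4)$ in [4].

The known proof of necessity in Theorem 2(b) has four cases and three different networks, two of them over non-Boolean alphabets. Part (a) uses a fourth network. We use **one Boolean network for both parts**. This also proves a stronger statement: *(a) and (b) remain true when $f$ ranges over Boolean networks only.*

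The PSPACE upper bound, sufficiency in Theorem 2 and the counts are proved essentially as in [4], and are included for completeness. Section 5, which is not needed for either theorem, derives the other PSPACE-completeness results of [4]. No result of [2–4] is assumed.

## 2. The clock

Fix a schedule. Start from the zero configuration, and let each automaton negate its state whenever it is updated. The configuration before substep $t$ is then $c_t$, where

$$c_0=0,\qquad c_{t+1}=c_t\oplus \mathbf 1_{W_t}.$$

**Clock lemma.** *We have $c_t=c_{t'}$ if and only if $t\equiv t'\pmod{2\ell}$.*

*Proof.* A list of length $j$ runs cyclically through the $2j$ distinct words

$$0^j,\ 10^{j-1},\ \dots,\ 1^j,\ 01^{j-1},\ \dots,\ 0^{j-1}1.$$

The least common multiple of these periods $2j$ is $2\ell$. ∎

On each list this is the familiar state sequence of a Johnson, or twisted-ring, counter.

## 3. Proof of Theorem 1

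All three problems are in PSPACE: keep one pointer in each list, and perform substeps until all pointers are back at the start.

For hardness, take a language $A$ decided by a deterministic polynomial-space machine, and an input $w$. Encode the machine's configurations by $n=\operatorname{poly}(|w|)$ bits, reserving $1^n$ for acceptance and $0^n$ for rejection. Let $s$ be the initial configuration. Let $C:\mathbb B^n\to\mathbb B^n$ be the usual next-configuration circuit, made to fix $0^n$ and $1^n$. No configuration repeats before the machine halts, so for all $t\ge 2^n$,

$$C^t(s)=h,\qquad\text{where } h=1^n\text{ if }w\in A\text{ and }h=0^n\text{ otherwise.}$$

**The schedule.** Let $\mu$ consist of:

- *clock lists* of lengths $1,3,5,\dots,4n+1$, with joint state $u$;
- one list of length $2$, with state $e$;
- $n$ further lists of length $1$, with joint state $y$.

The number $\lambda=\operatorname{lcm}(1,3,\dots,4n+1)$ is odd, so a step has $2\lambda$ substeps. To bound $\lambda$ we use the integral method of Gelfond–Shnirelman and Nair [5]:

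$$0<I=\int_0^1\bigl(\tau^2(1-\tau^2)\bigr)^n\,d\tau\le4^{-n}.$$

Expanding the integrand writes $I$ as an integer combination of $1,\frac13,\dots,\frac1{4n+1}$. Hence $\lambda I$ is a positive integer, and $\lambda\ge4^n$.

**The network.** With $\neg$ denoting bitwise negation, put

$$f(u,e,y)=\bigl(\neg u,\ \ 00,\ \ \text{if }u=0\text{ then }s\text{ else }C(y)\bigr). \tag{2}$$

Both $\mu$ and circuits for $f$ can be written down in polynomial time.

**One step.** Start from $(0,00,y)$. By the clock lemma, applied to the clock lists, $u$ first returns to $0$ after $2\lambda$ substeps, exactly at the end of the step. So the first substep loads $s$ into the last register, and the other $2\lambda-1\ge2^n$ substeps apply $C$ to it. Therefore

$$f_\mu(0,00,y)=(0,00,h)\qquad\text{for every }y. \tag{3}$$

Take $x=x'=(0,00,1^n)$, and let $i$ be the last automaton. By (3), each of the three questions has answer yes exactly when $w\in A$. ∎

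## 4. Proof of Theorem 2

**Necessity in (a) and (b).** Let $\ell,\ell'$ be the numbers of substeps of $\mu,\mu'$. By symmetry, assume that $(\ell,|W_0|)\ge(\ell',|W'_0|)$ lexicographically.

Let $\Gamma=\{c_0,\dots,c_{2\ell-1}\}$ be the set of clock states of $\mu$. By the clock lemma, we may define a Boolean network by

$$f(c_t)=c_{t+1},\qquad f(x)=x\quad\text{for }x\notin\Gamma.$$

Under $\mu$ it has the cycle $c_0\mapsto c_\ell\mapsto c_0$, of length exactly $2$.

Updating a set $U$ at $c_t$ flips exactly the automata in $U\cap W_t$. In every configuration of $\Gamma$, all lists have the same parity of ones, and $W_t$ contains one automaton from each list. So the result can lie in $\Gamma$ only if none or all of $W_t$ is flipped. Thus the update either *stays* at $c_t$, or *advances* to $c_{t+1}$, or leaves $\Gamma$. Advancing requires $W_t\subseteq U$. Outside $\Gamma$, nothing ever changes again.

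Under the hypothesis of (a) or (b), $f_{\mu'}$ also has a cycle of length exactly $2$. Its trajectory cannot leave $\Gamma$ at any substep. It starts at some $c_r$, moves, and is back at $c_r$ after $2\ell'$ substeps. This takes at least $2\ell$ advances. Since $\ell\ge\ell'$, we get $\ell=\ell'$, and every substep advances. Hence

$$W_{r+t}\subseteq W'_t\qquad\text{for all }t.$$

Our ordering now gives $|W_0|\ge|W'_0|$, so by (1) these inclusions are equalities. In (a), the cycle through $c_0$ is itself a cycle of $f_{\mu'}$, so we may take $r=0$.

Only a Boolean network was used, which proves the strengthening stated in the introduction.

**Sufficiency.** By (1), both schedules have the same number $\ell$ of substeps. Part (a) is then immediate.

For (b), take $r<\ell$. Let $P$ be the composition of the first $r$ substeps of $\mu$, and $Q$ that of the remaining ones. Then $f_\mu=QP$ and $f_{\mu'}=PQ$. Since $Pf_\mu=f_{\mu'}P$, the map $P$ sends periodic points of $f_\mu$ to periodic points of $f_{\mu'}$ and respects the dynamics. It is injective on them because $QP$ is. Likewise $Q$ is an injection in the other direction. The sets are finite, so $P$ is an isomorphism.

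**Counting.** Suppose that $\mu$ has $m_j$ lists of length $j$. Label an automaton $(j,p)$ if it is in position $p$ of a list of length $j$, that is, if it is updated exactly at the times $t\equiv p\pmod j$. This labelling and the sequence $(W_t)$ determine each other.

The labellings that occur are exactly those using each label $(j,p)$, $0\le p<j$, precisely $m_j$ times. Their number is the multinomial coefficient $N!/\prod_j(m_j!)^j$. Shifting time permutes them, and by (1) every orbit has size $\operatorname{lcm}\{j:m_j>0\}$. Summing over $m$ gives (c). ∎

## 5. The other PSPACE-complete problems

**Corollary** ([4, Theorems 5, 6 and 11–13]). *Given a Boolean network $f$ as circuits and a schedule $\mu$, each of the following is PSPACE-complete:*

1. *Does a given configuration have a preimage under $f_\mu$? Is one given configuration reachable from another?*
2. *Is there an $x$ with $f_\mu^k(x)=x$? Here $k\ge1$ is fixed or given in binary, and one may also require the period to be exactly $k$.*
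3. *Does the graph of $f_\mu$ contain $G$? Here $G$ is any fixed nonempty digraph with all out-degrees equal to one.*
4. *Is $f_\mu$ constant?*

*Proof.* Since $f_\mu$ is computable in polynomial space, exhaustive search and iteration put all these problems in PSPACE. For hardness, keep the notation of Section 3.

*Item 1.* In network (2), each clock automaton flips an even number of times per step, so $f_\mu$ preserves $u$. By (3), the configuration $(0,00,1^n)$ therefore has a preimage exactly when $w\in A$. Also by (3), it is reachable from $(0,00,0^n)$ exactly when $w\in A$.

*Items 2 and 3.* Given a circuit $g:\mathbb B^d\to\mathbb B^d$ and an integer $K\ge1$, take the least $q$ with $2^{q-1}>K$. Add to (2) two registers $z\in\mathbb B^d$ and $v\in\mathbb Z/2^q\mathbb Z$, whose bits form lists of length $1$. Call the event $(u,y)=(0,1^n)$ a *signal*, and use the rule

$$(z,v)\mapsto\begin{cases}(g(z),\,0)&\text{at a signal},\\(z,\,v+1)&\text{otherwise.}\end{cases}$$

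If $w\in A$, one step sends $(0,00,1^n,z,2\lambda-1)$ to $(0,00,1^n,g(z),2\lambda-1)$. So the dynamics contains the graph of $g$.

Suppose that $w\notin A$. From any initial clock state $u$, the clock shows $u\oplus c_t$ at time $t$, so its consecutive visits to $0$ are exactly $2\lambda$ substeps apart. At every visit after the first, $y=C^{2\lambda-1}(s)=0^n$. A trajectory thus has at most one signal, and a periodic trajectory has none. On a cycle of length $p$, the register $v$ then forces $2^q\mid2\lambda p$. Since $\lambda$ is odd, $p>K$.

For item 2, take $g(z)=(z+1)\bmod k$ and $K=k$. For item 3, take any $g$ whose graph contains $G$, and $K=|V(G)|$, noting that $G$ has a cycle of length at most $K$.

*Item 4.* Keep the schedule of Section 3, but give the automata of $u$ and $e$ the constant local function $0$. Add a register $v\in\mathbb Z/2^{n+1}\mathbb Z$, whose bits form lists of length $1$, and use the rule

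$$(y,v)\mapsto\begin{cases}(1^n,0)&\text{if }y=1^n,\\(s,1)&\text{if }y\ne1^n\text{ and }v=0,\\(C(y),v+1)&\text{otherwise.}\end{cases}$$

Within $2^{n+1}$ substeps, every trajectory reaches $y=1^n$ or $(y,v)=(s,1)$. If $w\in A$, it is at the fixed state $(1^n,0)$ after at most $2^n+1$ further substeps. Since $3\cdot2^n+1\le2\lambda$, the map $f_\mu$ is constant. If $w\notin A$, the state $(1^n,0)$ is still fixed but is never reached from $(s,0)$, so $f_\mu$ is not constant. ∎
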